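\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\title{Photon Production from Disoriented Chiral Condensates\\ through On-shell Vector Mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an oscillating disoriented chiral condensate emits photons at first order in $\alpha$ through on-shell $\omega$ mesons, whereas its known two-photon resonances are of second order. We obtain the spectrum for an arbitrary history of the condensate. For the oscillation found in earlier work and an initially thermal meson population, the new lines carry more than ten times as many photons as the known peaks. For large initial amplitudes we prove that the backreaction of the pions cannot close the new channel.
\end{abstract}
\maketitle

When the matter created in a relativistic heavy-ion collision cools quickly through the chiral transition, the order parameter may point away from its vacuum direction over an extended region. Such a region is called a disoriented chiral condensate (DCC) \cite{dcc}. The pions released by a DCC rescatter before they are detected, but photons and leptons leave almost undisturbed. This has motivated several calculations of the radiation from the charged pion current of a DCC \cite{wang,boy1,kluger}.

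Minakata and M\"uller \cite{muller} argued that the electromagnetic fields of the colliding nuclei push the condensate along the $\pi^0$ direction. In Ref.~\cite{boy2}, Boyanovsky et al.\ showed that a $\pi^0$ mean field oscillating with frequency $\omega_\zeta$ creates photon pairs at momentum $k=\omega_\zeta/2$ through the anomaly. Lee and Ng \cite{LN} added the $\omega\pi^0\gamma$ vertex and found a second peak at $k=\omega_\zeta$. Their calculation was extended to a spherical expansion in Ref.~\cite{sph}, and a framework for a longitudinal expansion was given in Ref.~\cite{long}. These three papers replace the $\omega$ propagator by a constant, and Refs.~\cite{LN,sph} leave its non-equilibrium treatment open. After this replacement every vertex of the condensate contains two photons, so the yield is of order $\alpha^2$ at any finite order of the derivative expansion.

In this Letter, we keep the $\omega$ meson as a dynamical field and find that the yield is of order $\alpha$. A component of the condensate with frequency $\Omega$ above the meson mass $m_V$ creates $\gamma\omega$ pairs. A component with $\Omega<m_V$ converts existing mesons into photons. Both give a line at
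\begin{equation}
k_\Omega=\frac{|\Omega^2-m_V^2|}{2\Omega}.
\label{line}
\end{equation}
We derive the spectrum for any history of the condensate and evaluate it for the parameters of Ref.~\cite{LN}. We then bound the yield from below in the self-consistent large-$N$ dynamics, and give the formula for finite or expanding domains.

Several ingredients are known in other settings. Sum- and difference-frequency resonances are those of the parametric amplifier and frequency converter \cite{louisell}, and the same vertex occurs in the dark axion portal \cite{kaneta}. Higher harmonics of a condensate are used in the theory of reheating \cite{garcia}. The scattering of thermal pions on a classical DCC field was used for dileptons in Ref.~\cite{kluger}, and spontaneous $\omega\to\pi^0\gamma$ decay is a standard thermal source \cite{kap}. To our knowledge, the two processes studied here have not been considered for a DCC.

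We work with the model of Ref.~\cite{LN} before the meson is eliminated,
\begin{align}
{\cal L}={}&\tfrac12\partial^\mu\vec\Phi\cdot\partial_\mu\vec\Phi-\tfrac12m^2(t)\vec\Phi^2-\lambda(\vec\Phi^2)^2+h\sigma
-\tfrac14F^{\mu\nu}F_{\mu\nu}\nonumber\\
&-\tfrac14V^{\mu\nu}V_{\mu\nu}+\tfrac12m_V^2V^\mu V_\mu
+\pi^0\epsilon^{\alpha\beta\mu\nu}F_{\alpha\beta}\left(\frac g8F_{\mu\nu}+\frac\kappa4V_{\mu\nu}\right).
\label{lag}
\end{align}
Here $\vec\Phi=(\sigma,\pi^0,\vec\pi)$, where $\vec\pi$ has $N-1$ components and $N=3$ in all numbers below. The quench changes $m^2(t)$ at $t=0$ from $(m_\sigma^2/2)(T_i^2/T_c^2-1)$ to $-m_\sigma^2/2$. As in Ref.~\cite{LN},
\begin{align}
&m_\sigma=600~{\rm MeV},\quad f_\pi=93~{\rm MeV},\quad \lambda=4.5,\quad h=(120~{\rm MeV})^3,\nonumber\\
&T_c=200~{\rm MeV},\quad T_i=220~{\rm MeV},\quad m_V=\Lambda=782~{\rm MeV}=3.963~{\rm fm}^{-1},
\end{align}
where $\Lambda$ is the momentum cutoff. The two electromagnetic couplings are
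\begin{equation}
g=\frac{e^2}{4\pi^2f_\pi}=4.93\times10^{-3}~{\rm fm},\qquad \kappa=0.14~{\rm fm},\qquad \frac{\kappa^2}{g^2}=807 .
\end{equation}
We have fixed $\kappa$ from $\Gamma(\omega\to\pi^0\gamma)=\kappa^2k_0^3/12\pi\simeq0.72$~MeV with $k_0=380$~MeV \cite{pdg}. It is slightly smaller than the value $e\lambda_V/m_\pi$ of Ref.~\cite{LN}. Note that $\kappa$ is of order $e$, while $g$ is of order $e^2$.

Let $\phi=\langle\sigma\rangle$ and $\zeta=\langle\pi^0\rangle$, and let $U_k$ be the mode functions of $\vec\pi$. For $t>0$ the large-$N$ equations are \cite{boy2,LN}
\begin{gather}
\ddot\phi+y\phi=h,\qquad \ddot\zeta+y\zeta=0,\qquad \ddot U_k+(k^2+y)U_k=0,\nonumber\\
y(t)=-\frac{m_\sigma^2}{2}+4\lambda\Big[\phi^2+\zeta^2+\int d\mu\,(|U_k|^2-1)\Big],\qquad
d\mu=\frac{k^2dk}{2\pi^2\omega_{\pi k}}\coth\frac{\omega_{\pi k}}{2T_i},
\label{eom}
\end{gather}
with $k<\Lambda$ and $\omega_{\pi k}^2=k^2+m^2(t<0)+4\lambda\zeta_0^2$. The initial conditions are
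\begin{equation}
\zeta(0)=\zeta_0,\quad \dot\zeta(0)=\phi(0)=\dot\phi(0)=0,\quad U_k(0)=1,\quad \dot U_k(0)=-i\omega_{\pi k}.
\end{equation}
Electromagnetic corrections to these equations affect the photon yield only at higher order in $\alpha$.

For $\pi^0=\zeta(t)$, the last term of Eq.~(\ref{lag}) is $\zeta[g\vec E\cdot\vec B+\kappa(\vec E\cdot\vec B_V+\vec E_V\cdot\vec B)]$, with a suitable sign convention for $\epsilon^{0123}$. An integration by parts turns it into
\begin{equation}
J(t)\Big[\frac g2\vec A\cdot\nabla\times\vec A+\kappa\vec A\cdot\nabla\times\vec V\Big],\qquad J=\dot\zeta .
\end{equation}
Only transverse fields appear. On a mode of helicity $s=\pm1$ the curl equals $sk$, so the mode equations are
\begin{equation}
\ddot A+k^2A=skJ\,(gA+\kappa V),\qquad \ddot V+E^2V=sk\kappa JA,\qquad E=\sqrt{k^2+m_V^2}.
\label{mode}
\end{equation}
The approximation $V\simeq sk\kappa JA/m_V^2$ returns the equations of Ref.~\cite{LN}, except that the anomalous term is printed there with $2g$. We use $g$, which follows from Eq.~(\ref{lag}) and agrees with Ref.~\cite{boy2}. That approximation discards the on-shell solutions for $V$, and these give the leading term.

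We take $J$ to be continuous, zero for $t\le0$, and switched off at late times. The free number operator then counts real photons. There are no photons initially. The mesons have an incoherent initial occupation $f(E)$, which we leave arbitrary in the formulas. In numbers we use $f=(e^{E/T_i}-1)^{-1}$, the same initial equilibrium that is assumed for the pions.

Let $a$ and $b$ annihilate photons and mesons, and put $\tilde J(\Omega)=\int dt\,Je^{i\Omega t}$. Inserting the free field $V=(b_{\vec k}e^{-iEt}+b^\dagger_{-\vec k}e^{iEt})/\sqrt{2E}$ in the first of Eqs.~(\ref{mode}) gives
\begin{equation}
a^{\rm out}_{\vec k}=a_{\vec k}+\frac{is\kappa}{2}\sqrt{\frac kE}\left[\tilde J(k+E)\,b^\dagger_{-\vec k}+\tilde J(k-E)\,b_{\vec k}\right]+O(e^2).
\label{aout}
\end{equation}
The $O(e^2)$ terms contain only $a$ and $a^\dagger$, and do not interfere with the bracket. The photon occupation number, summed over helicities, is therefore
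\begin{equation}
N_k=\frac{\kappa^2k}{2E}\left[(1+f)\,|\tilde J(E+k)|^2+f\,|\tilde J(E-k)|^2\right]+O(\alpha^2).
\label{Nk}
\end{equation}
The first term describes pair creation. The second describes conversion, which is the decay $\omega\to\pi^0\gamma$ stimulated by the condensate.

The number of photons per unit volume is $\int d^3k\,N_k/(2\pi)^3$. In the two terms of Eq.~(\ref{Nk}) we set $\Omega=E\pm k$. In both cases $|dk|/E=|d\Omega|/\Omega$, $k=k_\Omega$ and $E=E_\Omega\equiv(\Omega^2+m_V^2)/2\Omega$. The density at order $\alpha$ becomes
\begin{equation}
n_1=\frac{\kappa^2}{32\pi^2}\int_0^\infty d\Omega\,\Omega^2|\tilde J(\Omega)|^2\,W(\Omega),\qquad
W=\Big|1-\frac{m_V^2}{\Omega^2}\Big|^3\big[\Theta(\Omega-m_V)+f(E_\Omega)\big].
\label{n1}
\end{equation}
The same steps applied to the anomalous term give $N_k=g^2|\tilde J(2k)|^2/2$, and hence
\begin{equation}
n_A=\frac{g^2}{32\pi^2}\int_0^\infty d\Omega\,\Omega^2|\tilde J(\Omega)|^2=\frac{g^2}{32\pi}\int dt\,\dot J^2 .
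\label{nA}
\end{equation}
Frequency by frequency, the new yield is thus $807\,W(\Omega)$ times the anomalous one.

Suppose that $\zeta$ contains a component $\zeta_\Omega\cos\Omega t$ which lasts for a time $t_f\gg1/\Omega$. Its contribution to $|\tilde J(\Omega')|^2$ has height $(\Omega\zeta_\Omega t_f/2)^2$ and area $\pi\Omega^2\zeta_\Omega^2t_f/2$. The number of photons in the line per unit volume and time, and the occupation at its center, are then
\begin{gather}
R(\Omega)=\frac{\kappa^2}{64\pi}\,\Omega^4\zeta_\Omega^2\,W(\Omega),\label{rate}\\
N_{k_\Omega}=2\mu_\Omega^2t_f^2\,\big[\Theta(\Omega-m_V)+f(E_\Omega)\big],\qquad
\mu_\Omega=\frac\kappa4\,\Omega\zeta_\Omega\sqrt{\frac{k_\Omega}{E_\Omega}} .
\label{center}
\end{gather}

For a fair comparison we also compute the two known peaks with the full propagator. Write $\zeta=\sum_{n\,{\rm odd}}\zeta_n\cos n\omega_\zeta t$ with $n>0$. The Fourier coefficients of $J$ are $J_n=in\omega_\zeta\zeta_{|n|}/2$, for odd $n$ of either sign. A wave $A=e^{ikt}$ forces
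\[
V=s\kappa k\sum_n\frac{J_n\,e^{i(k+n\omega_\zeta)t}}{E^2-(k+n\omega_\zeta)^2}.
\]
The right side of the photon equation then contains a resonant term $c\,e^{-ikt}$. At $k=\omega_\zeta/2$ we have $c=skgJ_{-1}$. At $k=\omega_\zeta$ we have $c=\kappa^2k^2\sum_nJ_nJ_{-2-n}/[E^2-(k+n\omega_\zeta)^2]$. Each resonance gives $N_k=2|ct_f/2k|^2$ at its center, an effective width $\pi/t_f$ in $k$, and a rate $|c|^2/4\pi$. Keeping $\zeta_1$ and $\zeta_3$, the anomalous and meson-exchange rates are
\begin{equation}
R_A=\frac{g^2\omega_\zeta^4\zeta_1^2}{64\pi},\qquad
R_X=\frac{\kappa^4\omega_\zeta^8}{64\pi}\left[\frac{\zeta_1^2}{m_V^2+\omega_\zeta^2}-\frac{6\zeta_1\zeta_3}{m_V^2-3\omega_\zeta^2}\right]^2 .
\label{old}
\end{equation}

We now evaluate these expressions for $\zeta_0=1~{\rm fm}^{-1}$ in two ways. The results are collected in Table~\ref{tab}.

In case (a) we take the mean amplitude $\zeta_1=0.8~{\rm fm}^{-1}$ and the frequency $\omega_\zeta=2.7~{\rm fm}^{-1}$ that Lee and Ng read off their numerical solution. These values include the pion backreaction. Since $\omega_\zeta<m_V$, the fundamental gives a conversion line. It lies at $0.31$~GeV, where $f=0.0224$ and $W=0.0345$, and its rate is $27.8R_A$. For $\zeta_3=0$ we have $R_X=1.02R_A$, so this line carries 14 times as many photons as the two known peaks together.

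The third harmonic of their solution is not quoted, but an order-of-magnitude gain holds whatever its value. Let $x=|\zeta_3/\zeta_1|$. Since $3\omega_\zeta>m_V$, this harmonic gives a pair line with $W=0.445$. For any relative phase of the harmonics, Eqs.~(\ref{rate}) and (\ref{old}) give
\begin{equation}
\frac{R(\omega_\zeta)+R(3\omega_\zeta)}{R_A+R_X}\ \ge\ \frac{27.8+2.9\times10^4x^2}{1+1.02\,(1+22.4x)^2}\ >\ 10 .
\label{ten}
\end{equation}
The last step holds because $7.6-457x+2.38\times10^4x^2$ has no real zero.

In case (b) we drop $h$ and the pion fluctuations, so that all harmonics are known. For $4\lambda\zeta_0^2>m_\sigma^2$, Eq.~(\ref{eom}) is then solved by
\begin{equation}
\zeta=\zeta_0\,{\rm cn}(\nu t\,|\,\ell),\qquad \nu^2=4\lambda\zeta_0^2-\frac{m_\sigma^2}2,\qquad \ell=\frac{2\lambda\zeta_0^2}{\nu^2}.
\end{equation}
Let $K$ and $K'$ be the complete elliptic integrals with parameters $\ell$ and $1-\ell$. The Fourier series of cn \cite{dlmf} gives
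\begin{equation}
\omega_\zeta=\frac{\pi\nu}{2K},\qquad \zeta_n=\sqrt{\frac2\lambda}\;\frac{\omega_\zeta}{\cosh(n\pi K'/2K)} .
\end{equation}
For $\zeta_0=1~{\rm fm}^{-1}$ we find $\ell=0.673$, $K=2.037$ and $K'=1.730$. Hence $\omega_\zeta=2.82$, $\zeta_1=0.926$ and $\zeta_3=0.0687$, in ${\rm fm}^{-1}$. The third harmonic is small, but it is enhanced by the factor $\Omega^4$ and has $W=0.480$. It produces a line at $0.65$~GeV with 19 times as many photons as the two known peaks together. This line does not require any mesons in the initial state. The higher harmonics radiate above the cutoff and are omitted.

\begin{table}[t]
\caption{Photon lines for $\zeta_0=1~{\rm fm}^{-1}$ from Eqs.~(\ref{rate})--(\ref{old}). Case (a) has $\zeta_3=0$. The height $H=kN_k/[(2\pi)^3t_f]$ is the resonant part of the time-averaged invariant rate at the line center, for $t_f=10$~fm. The last column divides it by Eq.~(\ref{qgp}).}
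\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccc}
 & line & $k$ (GeV) & $R$ (fm$^{-4}$) & $H$ (fm$^{-2}$) & $H/H_{\rm QGP}$\\ \hline
(a) & anomaly & 0.27 & $4.1\times10^{-6}$ & $7.7\times10^{-7}$ & 0.05\\
 & exchange & 0.53 & $4.2\times10^{-6}$ & $3.9\times10^{-7}$ & 0.05\\
 & conversion (new) & 0.31 & $1.1\times10^{-4}$ & $5.9\times10^{-6}$ & 0.39\\ \hline
(b) & anomaly & 0.28 & $6.6\times10^{-6}$ & $1.2\times10^{-6}$ & 0.07\\
 & exchange & 0.56 & $5.3\times10^{-5}$ & $4.7\times10^{-6}$ & 0.65\\
 & conversion (new) & 0.27 & $1.2\times10^{-4}$ & $7.2\times10^{-6}$ & 0.45\\
 & pair creation (new) & 0.65 & $1.1\times10^{-3}$ & $7.1\times10^{-5}$ & 13
\end{tabular}
\end{ruledtabular}
\end{table}

The leading powers of $\mu_\Omega t$ can be summed by keeping only the resonant terms of Eq.~(\ref{mode}). At the center of a pair line these read $\dot a=i\mu_\Omega b^\dagger$ and $\dot b^\dagger=-i\mu_\Omega a$, up to constant phases. At the center of a conversion line they read $\dot a=i\mu_\Omega b$ and $\dot b=i\mu_\Omega a$. Equation~(\ref{center}) is then replaced, respectively, by
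\begin{equation}
N_k=2(1+f)\sinh^2\mu_\Omega t,\qquad N_k=2f\sin^2\mu_\Omega t .
\end{equation}
In Table~\ref{tab}, $\mu_\Omega t_f=0.16$ for the pair line and $\mu_\Omega t_f<0.53$ for the conversion lines. The heights thus change by less than $10\%$.

Reference~\cite{boy2} considers amplitudes up to $\zeta_0\simeq2~{\rm fm}^{-1}$. On the elliptic solution, the fundamental itself passes the pair threshold at $\zeta_0\simeq1.26~{\rm fm}^{-1}$. At $\zeta_0=2~{\rm fm}^{-1}$ one has $\omega_\zeta=6.84~{\rm fm}^{-1}$ and $\zeta_1=1.90~{\rm fm}^{-1}$. The pair line then lies at $0.45$~GeV and has growth rate $\mu_\Omega=0.32~{\rm fm}^{-1}$. This is twenty times the growth rate $g\omega_\zeta\zeta_1/4$ of the anomalous resonance.

Pion production damps the condensate and changes its frequency, so it might push the spectrum below the pair threshold. We now prove that for large amplitudes it cannot, without solving Eq.~(\ref{eom}).

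The first step holds for any history. Normalize $\Omega^2|\tilde J|^2d\Omega$ to a probability measure on $\Omega>0$. By Parseval's theorem, the mean of $\Omega^{-2}$ is $\int J^2dt/\int\dot J^2dt$. Moreover $W\ge(1-m_V^2\Omega^{-2})_+^3$, where $(\cdot)_+$ denotes the positive part, and this is a convex function of $\Omega^{-2}$. Jensen's inequality applied to Eqs.~(\ref{n1}) and (\ref{nA}) gives
\begin{equation}
\frac{n_1}{n_A}\ \ge\ \frac{\kappa^2}{g^2}\Big(1-\frac{m_V^2}{r}\Big)_+^3,\qquad r=\frac{\int\dot J^2dt}{\int J^2dt}.
\label{jensen}
\end{equation}
For $f=0$, equality is approached by a long monochromatic oscillation. It remains to bound $r$ from below.

Define
\[
S=\phi^2+\zeta^2+\int d\mu\,|U_k|^2,\qquad P=\dot\phi^2+\dot\zeta^2+\int d\mu\,|\dot U_k|^2,\qquad G=\int d\mu\,k^2|U_k|^2 .
\]
Then $y=4\lambda S-y_*$, with $y_*=m_\sigma^2/2+4\lambda\int d\mu>0$. Equations~(\ref{eom}) give $\dot P+\dot G=-y\dot S+2h\dot\phi$, so that
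\begin{equation}
C=y^2+8\lambda(P+G)-16\lambda h\phi
\label{C}
\end{equation}
is conserved. Since $\phi^2\le S$, this bounds $S$, $P$ and $y$ for all time. It also bounds $\dot y$, because $|\dot y|\le8\lambda\sqrt{SP}$. Put
\begin{equation}
\eta=24\lambda h\sup_t|\phi|,\qquad C_+=C+\eta,\qquad C_-=C-4\Lambda^2y_*-\eta .
\end{equation}
Let the source be $J=e^{-\delta t}\dot\zeta$ for $t>0$, where $\zeta$ is the exact solution of Eq.~(\ref{eom}). We claim that if $r_0>0$ satisfies
\begin{equation}
C_->r_0\left[r_0+y_*+4\Lambda^2+\sqrt{y_*^2+2y_*r_0+2C_+}\,\right],
\label{cond}
\end{equation}
then $r\ge r_0$ for all sufficiently small $\delta$.

To prove this, use $\ddot S=2(P-G-yS+h\phi)$ and eliminate $P$ with Eq.~(\ref{C}):
\[
\ddot y=C-3y^2-2y_*y-16\lambda G+24\lambda h\phi .
\]
The cutoff implies $0\le16\lambda G\le16\lambda\Lambda^2S=4\Lambda^2(y+y_*)$. Therefore
\begin{equation}
C_--3y^2-(2y_*+4\Lambda^2)y\ \le\ \ddot y\ \le\ C_+-3y^2-2y_*y .
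\label{virial}
\end{equation}
Write $\av{X}=\int_0^\infty e^{-2\delta t}X\,dt$ and
\[
I_0=\av{\zeta^2},\qquad I_1=\av{\dot\zeta^2},\qquad I_2=\av{\ddot\zeta^2}=\av{y^2\zeta^2},\qquad B=\av{y\dot\zeta^2}.
\]
An integration by parts gives $r=I_2/I_1-\delta^2$. Next, $\ddot\zeta=-y\zeta$ yields the identities
\begin{align}
\frac d{dt}(\zeta\dot\zeta)&=\dot\zeta^2-y\zeta^2,\nonumber\\
\frac d{dt}(\dot y\zeta^2-2y\zeta\dot\zeta)&=\ddot y\zeta^2-2y\dot\zeta^2+2y^2\zeta^2,\label{ids}\\
\frac d{dt}(\dot y\dot\zeta^2+y^2\zeta\dot\zeta)&=\ddot y\dot\zeta^2+y^2\dot\zeta^2-y^3\zeta^2 .\nonumber
\end{align}
Each bracket $X$ on the left vanishes at $t=0$, since $\dot\zeta(0)=\dot y(0)=0$. Each is also bounded by a constant times $\zeta^2+\dot\zeta^2$. Hence $\av{\dot X}=2\delta\av{X}={\cal E}$, where ${\cal E}$ stands for any quantity of size $O(\delta)(I_0+I_1)$.

The first identity gives $\av{y\zeta^2}=I_1+{\cal E}$. Multiply the lower bound in Eq.~(\ref{virial}) by $\zeta^2$ and use the second identity. Then multiply the upper bound by $\dot\zeta^2$ and use the third. The results are
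\begin{align}
C_-I_0&\le I_2+2B+(2y_*+4\Lambda^2)I_1+{\cal E},\label{one}\\
\av{y^3\zeta^2}+2\av{y^2\dot\zeta^2}+2y_*B&\le C_+I_1+{\cal E}.\label{two}
\end{align}
Suppose that $r<r_0$ along a sequence $\delta\to0$, so that $I_2/I_1\le r_0+o(1)$. Because $C_->0$ and $|B|\le I_1\sup|y|$, Eq.~(\ref{one}) shows that $I_0/I_1$ stays bounded. Thus ${\cal E}=o(I_1)$.

In Eq.~(\ref{two}) we use $y^3\ge-y_*y^2$ and the Schwarz inequality $\av{y^2\dot\zeta^2}\ge B^2/I_1$. With $\beta=B/I_1$ this gives $2\beta^2+2y_*\beta\le C_++y_*r_0+o(1)$, and so
\[
2\beta\le\sqrt{y_*^2+2y_*r_0+2C_+}-y_*+o(1).
\]
Likewise, $\av{y\zeta^2}^2\le I_0I_2$ gives $I_0/I_1\ge1/r_0-o(1)$. Inserting both bounds in Eq.~(\ref{one}) contradicts Eq.~(\ref{cond}). This proves the claim.

The constants depend only on the initial data. For $\zeta_0=2~{\rm fm}^{-1}$, in units of fm, we have $y(0^+)=67.377$, $8.54<\omega_{\pi k}<9.42$ and $1<\coth(\omega_{\pi k}/2T_i)<1.001$. It follows that
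\[
y_*<6.85,\qquad 4900<C=y(0^+)^2+8\lambda\int d\mu\,(\omega_{\pi k}^2+k^2)<4939 .
\]
Equation~(\ref{C}) then gives $y<70.6$, $|\phi|<2.08$ and $\eta<51$. Hence $C_->4418$ and $C_+<4990$. For $r_0=22.5$ the right side of Eq.~(\ref{cond}) is below $4362$. Equation~(\ref{jensen}) now yields, for a sufficiently slow switch-off and any $f\ge0$,
\begin{equation}
n_1\ \ge\ 807\Big(1-\frac{15.71}{22.5}\Big)^3n_A\ >\ 22\,n_A .
\label{bound}
\end{equation}
This compares the leading terms in $\alpha$ of the two yields, summed over all photon momenta. It includes the explicit symmetry breaking and the whole large-$N$ backreaction at all times. As $\zeta_0$ increases, $r_0$ can be taken proportional to $\zeta_0^2$. The lower bound then tends to $\kappa^2/g^2$, which is the largest ratio possible for $f=0$.

The mechanism does not require a homogeneous field. Let $\pi^0(x)$ be any smooth, localized classical field, possibly expanding, with Fourier transform $\tilde\pi(q)$. For a photon and a meson with four-momenta $k$ and $p$, the squared vertex summed over polarizations is $2\kappa^2(k\cdot p)^2$. First-order perturbation theory gives, for a spatially uniform meson distribution,
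\begin{equation}
k\frac{dN}{d^3k}=\frac{\kappa^2}{(2\pi)^3}\int\frac{d^3p}{(2\pi)^32E_p}\,(k\cdot p)^2\left[(1+f_p)|\tilde\pi(p+k)|^2+f_p|\tilde\pi(p-k)|^2\right].
\label{cov}
\end{equation}
This reduces to Eq.~(\ref{Nk}) in the homogeneous limit. Dropping the positive terms in $f_p$ and using the two-body phase space $(1-m_V^2/q^2)/8\pi$, we obtain
\begin{equation}
N\ge\frac{\kappa^2}{32\pi}\int\frac{d^4q}{(2\pi)^4}\,|\tilde\pi(q)|^2\rho(q^2),\qquad \rho(u)=\frac{(u-m_V^2)^3}{u}\,\Theta(u-m_V^2).
\end{equation}
The function $\rho$ is convex, since it is continuously differentiable and $\rho''=2-2m_V^6/u^3\ge0$ above threshold. For a domain $\pi^0=\chi(\vec x)\zeta(t)$, Jensen's inequality in $\vec q$ therefore bounds the pair yield from below. The bound is the homogeneous result for a volume $\int\chi^2d^3x$, with $\rho(\Omega^2)$ replaced by $\rho\big(\Omega^2-\int(\nabla\chi)^2/\int\chi^2\big)$. For $\chi=\exp(-\vec x^{\,2}/2L^2)$ the shift is $3/2L^2$. With $L=3$~fm it removes less than $1\%$ of the photons in the $0.65$~GeV line.

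Finally, we compare with thermal emission. As a benchmark we take the quark-gluon plasma rate of Ref.~\cite{kap},
\begin{equation}
H_{\rm QGP}=k\frac{dR}{d^3k}=\frac{5\alpha\alpha_s}{18\pi^2}\,T^2e^{-k/T}\ln\Big(1+\frac{2.912\,k}{4\pi\alpha_sT}\Big),
\label{qgp}
\end{equation}
at $T=220$~MeV and $\alpha_s=0.4$. A hadron gas is about equally bright \cite{kap}, and the complete leading-order plasma rate \cite{amy} is roughly twice as large at $0.65$~GeV. The normalization matters here. References~\cite{LN,sph} identify the occupation number $N_k$ with the spectral density, whereas the density to be compared with Eq.~(\ref{qgp}) is $N_k/(2\pi)^3$, as in Ref.~\cite{boy2}. With this factor included, both two-photon peaks in Table~\ref{tab} lie below the benchmark, and we do not recover the excess reported in Ref.~\cite{LN}. The conversion line reaches about $40\%$ of the benchmark. The pair line of case (b) exceeds it by a factor of 13.

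This last factor is less certain than Eqs.~(\ref{ten}) and (\ref{bound}). It refers to an undamped condensate and scales as $\zeta_3^2$, which we expect the backreaction to reduce. We have not solved Eq.~(\ref{eom}) numerically, and the criterion (\ref{cond}) gives no bound at $\zeta_0=1~{\rm fm}^{-1}$. Also, although the photon and meson momenta are below $\Lambda$, the driving frequency is $1.67$~GeV. A form factor or strong channels absent from Eq.~(\ref{lag}) could matter there, as they could for the large amplitudes in Eq.~(\ref{bound}). The conversion line is driven at only $0.53$~GeV, but it is proportional to the initial meson population. In-medium changes of the vertices and of the meson width have been neglected throughout.

In conclusion, a DCC oscillating along the $\pi^0$ direction radiates at order $\alpha$ through on-shell $\omega$ mesons, with the spectrum given by Eqs.~(\ref{Nk}) and (\ref{cov}). For the oscillation of Ref.~\cite{LN} and thermal initial mesons, the new lines carry more than ten times as many photons as the two-photon resonances. For $\zeta_0=2~{\rm fm}^{-1}$, the yield is at least 22 times the anomalous one with the full large-$N$ backreaction. Each photon in a pair line of a homogeneous condensate is created with an $\omega$ meson of opposite momentum and equal helicity. This correlation, together with the line positions (\ref{line}), offers a new way to look for a DCC in direct photon measurements.

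\end{document}
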